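# Exact Variance Laws for the Extreme First Passage Time in Space-Time Random Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $N$ particles diffuse in one space-time random environment, the time at which the first of them travels a distance $L$ depends on that environment. In one dimension, heuristic arguments and simulations predict an environmental variance of order $L^3/(\ln N)^{5/2}$ for large $N$. We prove this law for a general class of environments and all $L\gg(\ln N)^{3/2}$, with a prefactor that is exact for every $N\ge3$. The exact prefactor accounts for a discrepancy seen in published simulations at $N=100$. We also compute how much the mean and variance of the extreme first passage time exceed those of independent walkers. The excess variance agrees with the environmental variance as $N\to\infty$, but differs from it at relative order $1/\ln N$. For fixed $N$ we extend these results to dimensions $d=2,3$, where the variance law becomes $L^{4-d}$.

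## I. Introduction

Many processes are triggered by the first of many diffusing particles to reach a boundary [1]. For independent walkers this *extreme first passage time* is well understood [2]. Particles in a common fluctuating medium are not independent, and are better modeled as random walks in a space-time random environment (RWRE).

Hass, Corwin and Corwin [3] split the extreme exit time from $(-L,L)$ into an environmental part $\mathrm{Env}$ and a sampling part $\mathrm{Sam}$. For nearest-neighbor walks with uniformly distributed biases they predicted that the two parts are independent, and that

$$\mathrm{Var}(\mathrm{Env})\approx\frac14\sqrt{\frac\pi2}\,\frac{L^3}{(\ln N)^{5/2}},\qquad L\gg(\ln N)^{3/2}.\tag{1}$$

Hass, Drillick, Corwin and Corwin [4] extended the prediction to general jump distributions and listed higher dimensions as an open problem. These derivations take $N\to\infty$ first and replace first passage probabilities by tail probabilities. They also read off variances from limits in distribution.

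Here we treat the absorbing boundary directly and control the moments. This gives a proof of Eq. 1 and three results that go beyond it:

- the exact prefactor at each $N$;
- the exact excess mean and variance over independent walkers;
- the corresponding laws in two and three dimensions, for fixed $N$.

## II. Background

Far tails of the one-dimensional RWRE are governed by the Kardar-Parisi-Zhang (KPZ) class and equation [5–7]. The study of extreme first passage in this model began in [6]. Convergence to the KPZ equation is proved in [8,9], and environments without a random drift are considered in [10].

The closest rigorous work is that of Drillick and Parekh [11]. They prove Gaussian fluctuations of the smoothed particle density below the critical scale, in every dimension. Earlier results in the diffusive window include [12,13], and higher dimensions have been simulated in [14,15]. These results concern walks without absorption. To our knowledge, no variance law for the extreme first passage time in a space-time random environment has been proved.

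We borrow several ideas. The martingale form of the master equation is the starting point of [8,9,11]. The stationary density $w$ below is constructed as in [16]. Local limit theorems with a random prefactor go back to [17], and the constant $\kappa^{-1}$ below appears in [12].

We use one RWRE theorem without proof, the quenched invariance principle [16, Theorem 1]. It assumes a space-time i.i.d. environment whose jump law has finite averaged second moment and is not almost surely a point mass. It states that, in almost every environment, the diffusively rescaled walk converges in law to Brownian motion with the averaged covariance.

## III. Model for Diffusion

Let $d\in\{1,2,3\}$ and let $J$ be a finite subset of a lattice in $\mathbb R^d$. The environment consists of i.i.d. random probability vectors $\xi_{t,x}$ on $J$. A particle at $x$ at time $t$ jumps to $x+j$ with probability $\xi_{t,x}(j)$. We write $\mathbb P^\xi$ and $\mathbb E^\xi$ when the environment is fixed, while $\mathbb P$, $\mathbb E$ and $\mathrm{Var}$ include the average over it. We assume:

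1. The mean $\mu=\mathbb E\xi$ is positive on $J$, satisfies $\mu(j)=\mu(-j)$, and has identity covariance. The last condition is a choice of coordinates.
2. $\xi$ is not almost surely a point mass.
3. The local drift $b=\sum_j j\,\xi(j)$ has covariance $\Gamma=\mathbb E[bb^T]\ne0$.

Let $H$ be the lattice generated by $J-J$, and let $h$ be the volume of its unit cell. At each time a particle lies in one coset of $H$, and sums over sites run over that coset. Define

$$\kappa^{-1}=\Big\langle\frac{1-\mathbb E|\hat\xi|^2}{1-|\hat\mu|^2}\Big\rangle,\qquad\lambda=h\kappa\Gamma.\tag{2}$$

Hats denote Fourier transforms, and the brackets average over the torus dual to $H$. Assumption 2 makes $\kappa$ finite. The model of [3] has $h=2$, $\kappa=3/2$ and $\Gamma=1/3$, so $\lambda=1$.

Let $\Omega=-\Omega$ be a bounded open convex set, with $\Omega=(-1,1)$ when $d=1$. Let $\tau$ be the exit time from $L\Omega$ of a particle started at $0$, and put

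$$F(t)=\mathbb P^\xi(\tau\le t),\qquad\bar F=\mathbb EF,\qquad S=1-F,\qquad\bar S=1-\bar F.$$

Let $\mathrm{Min}$ be the smallest exit time of $N$ particles that start at $0$ and are independent given $\xi$. Following [3],

$$\mathrm{Env}=\min\{t:F(t)\ge1/N\},\qquad\mathrm{Sam}=\mathrm{Min}-\mathrm{Env}.$$

We write $\widetilde{\mathrm{Min}}$ for the smallest exit time of $N$ independent walks with step law $\mu$.

For standard Brownian motion killed on leaving $\Omega$, let $\mathcal P(t,x)$ be the density started from $0$. Let $\mathcal S(t,x)$ be the survival probability started from $x$, and set $\mathcal S(t)=\mathcal S(t,0)$ and $\mathcal F=1-\mathcal S$. Define

$$W(t)=\int_0^t\!\!\int_\Omega\mathcal P(s,x)^2\,\nabla\mathcal S(t-s,x)\cdot\lambda\nabla\mathcal S(t-s,x)\,dx\,ds.\tag{3}$$

We have $W>0$, because $\mathcal S(t,\cdot)$ is not constant along any direction. We also have $\mathcal F'>0$, by the strong maximum principle. Let $\mathcal F(t_N)=1/N$ and $m_N=\int_0^\infty\mathcal S^N dt$, and put

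$$V_N=\frac{W(t_N)}{\mathcal F'(t_N)^2},\qquad A_N=\binom N2\int_0^\infty\mathcal S^{N-2}W\,dt,\qquad B_N=2\binom N2\int_0^\infty(t-m_N)\,\mathcal S^{N-2}W\,dt.$$

**Theorem.** *Let $L\to\infty$ in either of the following cases:*

*(a) $d\in\{1,2,3\}$ and $N\ge3$ is fixed;*

*(b) $d=1$ and $N=N(L)\ge3$ is any sequence with $(\ln N)^{3/2}/L\to0$.*

*Then $\mathrm{Env}$, centered and divided by its standard deviation, converges to a standard Gaussian, and*

$$\mathrm{Var}(\mathrm{Env})=L^{4-d}\,V_N\,(1+o(1)),\tag{4}$$

$$\mathbb E[\mathrm{Min}]-\mathbb E[\widetilde{\mathrm{Min}}]=L^{2-d}A_N\,(1+o(1)),\tag{5}$$

$$\mathrm{Var}(\mathrm{Min})-\mathrm{Var}(\widetilde{\mathrm{Min}})=L^{4-d}\,\big(B_N+o(V_N)\big).\tag{6}$$

*For $d=1$ the function $W$ has the closed form in Eq. 21. As $N\to\infty$,*

$$V_N\sim\frac{\lambda\sqrt{\pi/2}}{4(\ln N)^{5/2}},\qquad A_N\sim\frac{\lambda\sqrt{\pi/2}}{4(\ln N)^{1/2}},\qquad\frac{B_N}{V_N}=1-\frac{5\gamma-\pi^2/6+o(1)}{2\ln N},\tag{7}$$

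*where $\gamma$ is Euler's constant. If $N\to\infty$ in (b), then $-2(\ln N)^2\,\mathrm{Sam}/L^2$ converges jointly with the standardized $\mathrm{Env}$ to an independent standard Gumbel variable.*

## IV. Analytical Methods

We write $\|\cdot\|_k$, $k\ge2$, for the $k$th moment norm over the environment. Constants $C,c$ may depend on $k$, $\Omega$ and the law of $\xi$. On the lattice, $\nabla$ denotes differences along $J-J$. Let $R=\max_J|j|$, let $Y_n$ be the walk with step law $\mu$, and let $\varphi_s$ be the centered Gaussian density with covariance $sI$.

Let $p(s,x)$ be the particle's distribution given $\xi$, without absorption. Put $\Lambda(\theta)=\ln\sum_j\mu(j)e^{\theta\cdot j}$ and let $v_\theta$ be its gradient. Define

$$Z_\theta(s,x)=p(s,x)e^{\theta\cdot x-s\Lambda(\theta)},\qquad q_\theta=\mathbb EZ_\theta,\qquad g_\theta(s,x)=\frac{e^{-|x-sv_\theta|/\sqrt{s+1}}}{(s+1)^{d/2}}.$$

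The kernel $q_\theta$ is that of a homogeneous walk. Fourier inversion with a contour shift gives the classical bounds

$$|\nabla^iq_\theta(s,x)|\le C_i(s+1)^{-i/2}g_\theta(s,x),\qquad|\theta|\le1.\tag{8}$$

The local central limit theorem gives $q_\theta(s,x)=h\varphi_s(x-sv_\theta)+o(s^{-d/2})$ as $s\to\infty$ and $\theta\to0$. We also use the standard bounds $\bar S(t)\le Ce^{-ct/L^2}$ and $\bar F(t)\le Ce^{-cL^2/t}$.

For a function $f$ set

$$\eta^\theta_{r,y}[f]=\sum_j\big(\xi_{r,y}(j)-\mu(j)\big)e^{\theta\cdot j-\Lambda(\theta)}f(y+j).$$

Since $\xi-\mu$ sums to zero, $|\eta^\theta_{r,y}[f]|\le C\,\partial f(y)$, where $\partial f(y)$ is the maximum of $|\theta||f|+|\nabla f|$ within $y+J$. Iterating the master equation gives

$$Z_\theta(s,x)=q_\theta(s,x)+\sum_{r<s}\sum_yZ_\theta(r,y)\,\eta^\theta_{r,y}[q_\theta(s-1-r,x-\cdot)].\tag{9}$$

Ordered by time and then by site, the summands are martingale differences. For deterministic $f_r$, Burkholder's and Minkowski's inequalities therefore give

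$$\Big\|\sum_{r,y}Z_\theta\,\eta^\theta_{r,y}[f_r]\Big\|_k^2\le C\Big\|\sum_{r,y}Z_\theta^2(\partial f_r)^2\Big\|_{k/2}\le C\sum_{r,y}\|Z_\theta\|_k^2(\partial f_r)^2.\tag{10}$$

The same holds for the absorbed walk.

### A. Moments of the transition probability

**Lemma 1.** *For each $k$ there are $c,C>0$ such that $\|Z_\theta(s,x)\|_k\le Cg_\theta(s,x)$ whenever $|\theta|^4(s+1)\le c$.*

*Proof.* The noise is not small, so Eq. 10 does not close on its own. We gain a small factor by grouping time into blocks of length $n$.

Let $I_n$ count the meetings of two particles in $n$ steps. Under $\mathbb P$ their difference is a Markov chain. It leaves $0$ with positive probability, and away from $0$ it is a mean-zero random walk. Its return time to $0$ thus has infinite mean. By the renewal theorem $\mathbb EI_n=o(n)$, uniformly in the starting points.

Start a particle from any deterministic distribution, and let $\nu_r$ be its distribution at time $r$ given $\xi$. Then $\sum_{r<n}\sum_y\nu_r(y)^2=\mathbb E^\xi I_n\le n$. Hence

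$$\Big\|\sum_{r<n}\sum_y\nu_r(y)^2\Big\|_{k/2}\le n\beta_n,\qquad\beta_n:=\sup(\mathbb EI_n/n)^{2/k}\to0.\tag{11}$$

Let $\ell=Rn$. Take a smooth compactly supported $\psi\ge0$ with $\psi\ge1$ on the ball of radius $3$. For $x\in\ell\mathbb Z^d$ set

$$M_m(x)=\sum_yZ_\theta(mn,y)\,\psi\big((y-x)/\ell\big).$$

Mass that visits the cube of side $\ell$ centered at $x$ during $[mn,(m+1)n)$ is counted in $M_m(x)$. For small $\theta$, the tilt changes weights within a block by at most a factor $2$. Condition on the past and apply Eq. 11. The sum of $Z_\theta^2$ over this space-time box then has $k/2$-norm at most $4n\beta_n\|M_m(x)\|_k^2$.

Put $\Psi(s,z)=\sum_yq_\theta(s,y)\psi((y-z)/\ell)$ and $\sigma_m=(1+mn/\ell^2)^{1/2}$. For $|s-mn|\le n$ and $i=0,1$, Eq. 8 and the smoothness of $\psi$ give

$$|\nabla^i\Psi(s,z)|\le C\ell^{-i}\sigma_m^{-d-i}e^{-c|z-sv_\theta|/(\ell\sigma_m)}.$$

Sum Eq. 9 against $\psi$, apply the first inequality in Eq. 10, and split the sum into boxes:

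$$\|M_m(x)\|_k^2\le C\Psi(mn,x)^2+C\beta_n\sum_{m'<m}\sum_{y\in\ell\mathbb Z^d}\|M_{m'}(y)\|_k^2\,K_{m-m'}(x-y).$$

Here, with $\omega_m=n(|\theta|^2+\ell^{-2}\sigma_m^{-2})$,

$$\sum_zK_m(z)\le C\omega_m\sigma_m^{-d},\qquad\sup_zK_m(z)\le C\omega_m\sigma_m^{-2d}.$$

The constants do not depend on $n$. The sequence $\omega_m$ decreases. When $|\theta|^4(mn+1)\le\ell^{-2}$,

$$\sum_{m'\le m}\omega_{m'}\sigma_{m'}^{-d}\le C\big(1+|\theta|^2\ell\sqrt{mn+1}\big)\le C.$$

Suppose that for all $m'<m$,

$$\sum_x\|M_{m'}(x)\|_k^2\le B\sigma_{m'}^{-d},\qquad\sup_x\|M_{m'}(x)\|_k^2\le B\sigma_{m'}^{-2d}.$$

Split the recursion at $m'=m/2$. For the supremum bound, use $\sup K$ when $m'<m/2$ and $\sum K$ otherwise. For the summed bound, use $\sum K$ throughout. Both bounds then hold at $m$ with constant $C+C\beta_nB$. Fixing $n$ with $C\beta_n\le1/2$ and taking $B=2C$ closes the induction.

Each value of $Z_\theta$ in a box is at most $2M_m(x)$, so $\|Z_\theta(s,x)\|_k\le C(s+1)^{-d/2}$. For large $s$, apply this with tilt $\theta+e/\sqrt{s+1}$, where $e$ is the unit vector along $x-sv_\theta$. This supplies the exponential factor in $g_\theta$. Bounded $s$ is trivial. ∎

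### B. Local structure of the transition probability

Extend the environment to negative times, and let $p(r,y;s,x)$ be the transition probability given $\xi$. Define

$$w_K(s,x)=\sum_yp(s-K,y;s,x).$$

This is a bounded function of finitely many $\xi$'s, and a mean-one martingale in $K$. For a field $f(r,y)$ determined by the environment before time $r$, put

$$\mathcal Tf(s,x)=\sum_{r<s}\sum_yf(r,y)\,\eta^0_{r,y}[q_0(s-1-r,x-\cdot)].$$

Orthogonality and Parseval's identity give $\|\mathcal Tf\|_2^2\le\rho\sup\|f\|_2^2$, where

$$\rho=\sum_{n\ge0}\rho_n=1-\kappa^{-1}<1,\qquad\rho_n=\big\langle(\mathbb E|\hat\xi|^2-|\hat\mu|^2)|\hat\mu|^{2n}\big\rangle.$$

Eq. 9 gives $\mathbb Ew_K^2=1+\sum_{n<K}\rho_n\mathbb Ew_{K-1-n}^2$. So $w_K$ converges in mean square to a stationary field $w$ with $w=1+\mathcal Tw$ and $\mathbb Ew^2=\kappa$.

**Lemma 2.** *If $s\to\infty$ and $|\theta|^4s\to0$, then $\sup_x\|Z_\theta(s,x)-q_\theta(s,x)w(s,x)\|_2=o(s^{-d/2})$.*

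*Proof.* Let $D=Z_\theta-q_\theta w$. Let $e_*$ be the supremum of $\limsup s^{d/2}\|D(s,x)\|_2$ over all such sequences $(s,\theta,x)$. It is finite by Lemma 1.

Consider the terms of Eq. 9 with $r<s-K$, and split them at $r=s/2$. By Lemma 1 and Eq. 8 their sum has squared norm at most

$$Cs^{-d}\big(|\theta|^2\sqrt s+K^{-1/2}+s^{-1/2}\big).$$

The same truncation of $w=1+\mathcal Tw$ costs $O(K^{-1/4})$ in norm. In the finitely many remaining terms, replace $\eta^\theta[q_\theta]$ by $\eta^0[q_0]$ and $q_\theta(r,y)$ by $q_\theta(s,x)$. This costs $o(s^{-d/2})$.

Subtracting the two equations expresses $D$ as the truncation of $\mathcal TD$ plus these errors. Thus $e_*\le\sqrt\rho\,e_*+CK^{-1/4}$ for every $K$, and $e_*=0$. ∎

**Lemma 3.** *Let $\mathbf a(r,x)$ be a sequence of deterministic vector arrays with $\sum|\mathbf a|^2$ bounded, $\max|\mathbf a|\to0$ and $\kappa\sum\mathbf a\cdot\Gamma\mathbf a\to\sigma^2$. Then $\sum w(r,x)\,\mathbf a(r,x)\cdot b_{r,x}$ converges to a centered Gaussian of variance $\sigma^2$.*

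*Proof.* The summands are orthogonal, so replacing $w$ by $w_K$ costs $C\|w-w_K\|_2$. The field $w_Kb$ is bounded and has finite range of dependence. Apply the central limit theorem for such fields, then let $K\to\infty$. ∎

## V. Derivation of Asymptotic Formulas

By passing to subsequences it suffices to treat two regimes: $N$ fixed, and $N\to\infty$ with $d=1$. In both we set $T=\min\{t:\bar F(t)\ge1/N\}$ and use

$$\{\mathrm{Env}\le t\}=\{F(t)\ge1/N\}.\tag{12}$$

We write $p_L(r,x)$ for the probability, given $\xi$, of being at $x$ at time $r$ without having exited.

### A. Fixed $N$ Regime $\mathrm{Env}$ Behavior

**Proposition 1.** *For all $t$, $\|F(t)-\bar F(t)\|_k\le CL^{-d/2}$. If $t/L^2\to t_*\in(0,\infty)$, then $L^{d/2}(F(t)-\bar F(t))$ converges to a centered Gaussian of variance $W(t_*)$. Moreover $\bar F(t)\to\mathcal F(t_*)$ and $L^2(\bar F(t+2)-\bar F(t))\to2\mathcal F'(t_*)$.*

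*Proof. Step 1: interior estimates.* Let $u(n,x)$ be the probability that $x+Y$ stays in $L\Omega$ through time $n$, with $u(n,\cdot)=\mathbf 1_{L\Omega}$ for $n\le0$. At distance at least $\delta L$ from the boundary, $|\nabla^iu|\le C_\delta L^{-i}$.

This is the usual interior estimate. To obtain it, multiply $q_0$ by a smooth cutoff on the scales $(L^2,L)$ and sum against the equation $u(n+1,x)=\sum_j\mu(j)u(n,x+j)$. This writes $u(n,x)$ as a sum of values of $u$ against $O(L^{-2})q_0+O(L^{-1})\nabla q_0$, over sites at parabolic distance of order $L$. Differences in $x$ fall on $q_0$, and Eq. 8 applies.

By Donsker's theorem, $u(n,x)-\mathcal S(n/L^2,x/L)\to0$ locally uniformly in $(0,\infty)\times\Omega$. By the interior estimate, the rescaled differences converge too. This proves the statements about $\bar F$, since $\bar F(t+2)-\bar F(t)=u(t,0)-\mathbb Eu(t,Y_2)$ is a second difference. As $u$ is even in $x$, we also have

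$$|\nabla u(n,x)|\le C(1+|x|)/L^2\qquad\text{for }|x|\le cL.\tag{13}$$

*Step 2: the boundary.* Let $e(r,x)$ be the variance of $u(t-1-r,x+Y_1)$. Then

$$\sum_{x\in L\Omega}e(r,x)\le\sum_yu(t-1-r,y)^2-\sum_xu(t-r,x)^2.$$

Telescoping gives $\sum_{r,x}e\le CL^d$ for all $t$. When $t/L^2\to t_*$ it gives

$$\limsup\,hL^{-d}\sum_{r,x}e\le|\Omega|-\int_\Omega\mathcal S(t_*,x)^2dx=\int_0^{t_*}\!\!\int_\Omega|\nabla\mathcal S|^2.$$

By Step 1, the part of the sum over a rescaled compact set $\mathcal K\subset(0,t_*)\times\Omega$ converges to the corresponding part of the integral. So for large $\mathcal K$, the rest of the sum is an arbitrarily small multiple of $L^d$.

*Step 3: the absorbed density.* We claim that, uniformly on $\mathcal K$,

$$\big\|L^dp_L(s,x)-h\mathcal P(s/L^2,x/L)\,w(s,x)\big\|_2\to0.\tag{14}$$

Let $\pi(r,z)$ be the probability, given $\xi$, of exiting at time $r$ and site $z$. Then

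$$p_L(s,x)=p(s,x)-\sum_{r\le s,\,z}\pi(r,z)\,p(r,z;s,x).$$

If each $D_{r,z}$ depends only on the environment from time $r$ on, Jensen's inequality and independence give $\|\sum\pi D\|_2\le\sup\|D_{r,z}\|_2$.

Since $|x-z|\ge cL$, Lemma 1 shows that the terms with $s-r<\delta L^2$ contribute $L^{-d}$ times a quantity vanishing with $\delta$. In the other terms, Lemma 2 lets us replace $p(r,z;s,x)$ by $q_0(s-r,x-z)w_K(s,x)$. The error is $CL^{-d}(\|w-w_K\|_2+o(1))$. The same applies to $p(s,x)$.

The coefficient of $w_K$ is now an average over the exit time and place. The quenched invariance principle identifies its limit, as $L\to\infty$ and then $\delta\to0$, with $hL^{-d}\mathcal P$. Letting $K\to\infty$ proves Eq. 14.

*Step 4: the fluctuation.* Telescoping $\sum_xp_L(r,x)u(t-r,x)$ in $r$ gives

$$\bar F(t)-F(t)=\sum_{r<t}\sum_xp_L(r,x)\,\eta^0_{r,x}[u(t-1-r,\cdot)].$$

By Eq. 10, any part of this sum has squared $k$-norm at most $C\sum\|p(r,x)\|_k^2\,e(r,x)$, summed over that part.

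On $\{r\le\delta L^2,\ |x|\le\delta L\}$, Lemma 1 and Eq. 13 bound this by

$$CL^{-4}\sum_{r\le\delta L^2}(r+1)^{1-d/2}\le C\delta^{2-d/2}L^{-d}.$$

Elsewhere $\|p\|_k\le C_\delta L^{-d}$, so Step 2 applies. This proves the moment bound.

Choosing first $\delta$ small and then $\mathcal K$ large makes the part outside $\mathcal K$ negligible. On $\mathcal K$ we have $\eta^0[u]=b\cdot\nabla\mathcal S/L+o(1/L)$. Eq. 14 and Lemma 3 give a Gaussian limit, whose variance is the limit of Riemann sums for Eq. 3. ∎

It follows that $T/L^2\to t_N$. For $1\ll|s|\ll L^2$ we have $\bar F(T+s)-1/N\sim\mathcal F'(t_N)s/L^2$. Since $L^{2-d/2}\to\infty$, Eq. 12 shows that $(\mathrm{Env}-T)/L^{2-d/2}$ converges to a centered Gaussian of variance $V_N$.

For all $|s|\ge4$ we have $|\bar F(T+s)-1/N|\ge c\min(|s|/L^2,1)$, with $c$ depending on $N$. Markov's inequality gives

$$\mathbb P(|\mathrm{Env}-T|>s)\le C\big(L^{2-d/2}/\min(s,L^2)\big)^k.$$

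For $t\ge L^2\ln^2L$ we use instead $\mathbb P(\mathrm{Env}>t)\le2\bar S(t)$. Thus the rescaled third absolute moment is bounded. The mean and variance converge, which proves Eq. 4 for fixed $N$.

### B. Growing $N$ Regime $\mathrm{Env}$ Behavior

Now $d=1$, $N\to\infty$ and $(\ln N)^{3/2}/L\to0$. Take $t_0=\lfloor cL^2/\ln(NL)\rfloor$ with $c$ so small that $N\bar F(t_0)\le L^{-10}$.

For $t_0\le t\le2L^2/\ln N$, choose $\theta$ with $v:=v_\theta=L/t$, and set

$$\varepsilon_t=L/t^{3/4},\qquad G=\frac{e^{-\theta L+t\Lambda(\theta)}}{\theta\sqrt t}.$$

Uniformly in this range, $\theta\sim L/t\to0$, $\theta^2t\to\infty$ and $\theta^2\sqrt t\sim\varepsilon_t^2\to0$. So Lemmas 1 and 2 apply. Since $\varepsilon_t^2\gg\theta$, we also have $\theta\ln(1/\theta)=o(\varepsilon_t)$. Splitting at $r=m/2$ gives, for every $y$,

$$\sum_{r<m}\sum_xg_\theta(r,x)^2g_\theta(m-1-r,y-x)^2\le Cm^{-1/2}.\tag{15}$$

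We handle the boundary by an approximate reflection. Let $f(y)=2$ if $|y|\in[(4i+1)L,(4i+3)L)$ for some integer $i\ge0$, and $f(y)=0$ otherwise. Put $U(n,x)=\mathbb Ef(x+Y_n)$. Write $U=U_++U_-$ for the contributions of the positive and negative halves of $f$.

**Proposition 2.** *Let $\zeta_t=F(t)/\bar F(t)-1$. Uniformly in the above range:*

*(i) $\bar F(t)=(1+o(\varepsilon_t))U(t,0)$, where $U(t,0)\sim4G/\sqrt{2\pi}$ and $\ln\big(U(t+2,0)/U(t,0)\big)\sim L^2/t^2$.*

*(ii) $\|\zeta_t\|_k\le C\varepsilon_t$, and $\zeta_t/\varepsilon_t$ converges to a centered Gaussian of variance $\lambda\sqrt\pi/4$.*

*(iii) $\mathbb P\big(F(t)\le e^{-\alpha}\bar F(t)\big)\le C(\varepsilon_t/\alpha)^k$ for $0<\alpha\le L^2/t$.*

*Proof. Step 1: the function $U$.* For bounded $y\in H$,

$$U_+(t,y)=e^{\theta y+t\Lambda(\theta)}\sum_{z>0}f(z)e^{-\theta z}q_\theta(t,z-y).$$

By the local central limit theorem the sum is asymptotic to $2e^{-\theta L}/(\theta\sqrt{2\pi t})$. By Eq. 8 its $i$th difference in $y$ is smaller by a factor $O(t^{-i/2})=o(\theta^i)$. Averaging over the symmetric variable $y=Y_2$ gives $U(t+2,0)/U(t,0)=1+\theta^2(1+o(1))$. This proves the claims about $U$.

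*Step 2: the martingale.* Away from the jumps of $f$ we have $f(L+y)+f(L-y)=2$. Symmetry of $Y_n$ and Eq. 8 then give $|U(n,x)-1|\le C(n+1)^{-1/2}$ for $L\le|x|\le L+R$ and $n\le t$. Telescoping $U$ along the stopped walk yields

$$F(t)=U(t,0)+\mathcal M+\mathcal E,$$

where

$$\mathcal M=\sum_{r<t}\sum_xp_L(r,x)\,\eta^0_{r,x}[U(t-1-r,\cdot)],\qquad|\mathcal E|\le C\,\mathbb E^\xi\big[(t-\tau+1)^{-1/2};\tau\le t\big].$$

A difference of $U_+$ is a sum of point probabilities at the jumps of $f$. So $\|p_L(r,x)\|_k\,|\nabla U_+(t-1-r,x)|$ is at most

$$CG\theta\sqrt t\,\sum_{i\ge0}e^{-2i\theta L}g_\theta(r,x)\,g_\theta\big(t-1-r,(2i+1)L-x\big).\tag{16}$$

The tilt $-\theta$ treats $U_-$ in the same way. Eqs. 10 and 15 give $\|\mathcal M\|_k\le CG\varepsilon_t$.

*Step 3: the reflection error.* Let $m\le\theta^{-2}$. Lemma 1 gives $\|p(t-m,x)\|_k\le CG\theta e^{\theta(L-|x|)}$. The probability of exiting from $x$ in the next $m$ steps is independent of $p(t-m,x)$. By Azuma's inequality its $k$-norm is at most $Ce^{-c(L-|x|)^2/m}$. Summing over $x$ gives

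$$\|\mathbb P^\xi(t-m<\tau\le t)\|_k\le CG\theta\sqrt m.$$

Summing over dyadic $m$ gives $\|\mathcal E\|_k\le CG\theta\ln(1/\theta)+C\theta\|F(t)\|_k$. Since $\|F(t)\|_k\le CG+\|\mathcal E\|_k$, we obtain $\|\mathcal E\|_k=o(G\varepsilon_t)$. This proves (i) and the moment bound in (ii).

*Step 4: the Gaussian limit.* The terms with $i\ge1$ in Eq. 16 are negligible, because $\theta L\to\infty$. Consider the tube

$$\delta t\le r\le(1-\delta)t,\qquad|x-vr|\le\sqrt t/\delta.$$

The terms with $i=0$ outside it have total variance at most $C\sqrt\delta\,G^2\varepsilon_t^2$.

Inside the tube absorption can be ignored. Indeed, the tilted difference between $p$ and $p_L$ is nonnegative. Its mean is at most the maximum of $q_\theta(n,x-z)$ over $n\le r$ and exit sites $z$. For these, $|x-z-vn|\ge\delta L/2$, so the mean is $O(1/(\delta L))=o(t^{-1/2})$. Interpolation with Lemma 1 shows that its $2$-norm is also $o(t^{-1/2})$.

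The jump of $f$ at $L$ contributes $|j-j'|/h$ point probabilities, each with weight $2$, to $U_+(n,x+j)-U_+(n,x+j')$. Within the tube their ratios tend to $1$. By Lemma 2, the tube's contribution to $\mathcal M$ is therefore, up to $o(G\varepsilon_t)$ in $2$-norm,

$$2G\theta\sqrt t\,\sum_{r,x}h\,\varphi_r(x-vr)\,\varphi_{t-r}(x-vr)\,w(r,x)\,b_{r,x}.$$

The left tube is disjoint from this one and contributes an equal variance. Apply Lemma 3, let $\delta\to0$, and use $\int_0^t\!\int\varphi_r^2\varphi_{t-r}^2\,dx\,dr=1/(4\sqrt{\pi t})$. Then $\mathcal M/(G\varepsilon_t)$ has a Gaussian limit of variance $2\lambda/\sqrt\pi$. Dividing by $(4/\sqrt{2\pi})^2$ proves (ii).

*Step 5: the lower tail.* For $\chi\ge0$ and $m\le t$, Eqs. 9, 10 and 15 give

$$\Big\|\sum_y(Z_\theta-q_\theta)(m,y)\chi(y)\Big\|_k\le Cm^{-1/4}\sum_y\big(\theta\chi+|\nabla\chi|\big)(y).\tag{17}$$

Divide $[0,t]$ into $n\le\theta^2t/2$ blocks of nearly equal length $m\ge\theta^{-2}$. At the end of each block but the last, keep only the tilted mass within $\sqrt m$ of the line $x=vr$. At the end of the last, weight the mass by $e^{-\theta(y-L)}\mathbf 1_{y\ge L}$.

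Given the past, each block multiplies the retained mass by a random factor. By the local central limit theorem its mean is at least $c$, or $c/(\theta\sqrt m)$ for the last block. Apply Eq. 17 to each starting site and use Minkowski's inequality. The $k$-norm of the factor's fluctuation, divided by its mean, is at most $C\theta m^{1/4}\le Cn^{-1/4}$.

So, outside an event of probability $Cn^{1-k/4}$, every factor exceeds half its mean. A particle beyond $L$ at time $t$ has exited, so then $F(t)\ge(c/2)^nG$.

Take $n$ to be a small multiple of $\alpha$. For $\alpha\ge1$, the probability in (iii) is then bounded by a constant times any negative power of $\alpha$. By (ii) it is also bounded by a constant times any power of $\varepsilon_t$. The geometric mean of these bounds gives (iii). For $\alpha\le1$, (ii) alone suffices. ∎

By (i), $T\sim L^2/(2\ln N)$. Put

$$a=\frac{2T^2}{L^2}\sim\frac{L^2}{2(\ln N)^2},\qquad\varepsilon^2=\frac{\lambda\sqrt\pi}4\,\varepsilon_T^2\sim\lambda\sqrt{\frac\pi2}\,\frac{(\ln N)^{3/2}}L.$$

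Since $a\varepsilon\to\infty$, rounding of times does not matter. Write $t=T+as$ and $z=L^2/(2T)-L^2/(2t)=sT/t$. On $[t_0,2T]$ we have $|z|\ge|s|/2$ and $\varepsilon_t\le C(1+|z|)\varepsilon$. Sum the increments in (i), using monotonicity of $\bar F$ for odd steps. This gives

$$y_t:=N\bar F(t)=\exp\big((1+o(1))z+o(\varepsilon)\big).\tag{18}$$

By Eq. 12 and (ii), $(\mathrm{Env}-T)/(a\varepsilon)$ converges to a standard Gaussian.

For the moments, take $|s|\ge\varepsilon$. When $t_0\le t\le T$, (ii) gives

$$\mathbb P(\mathrm{Env}\le t)\le C\Big(\frac{\varepsilon_t}{e^{|z|/2}-1}\Big)^k\le C(\varepsilon/|s|)^k.$$

When $T\le t\le2T$, (iii) gives $\mathbb P(\mathrm{Env}>t)\le C(\varepsilon/s)^k$. At $t=2T$ this is at most $CL^{-k/2}$.

The remaining times are covered by monotonicity, $\mathbb P(\mathrm{Env}\le t_0)\le L^{-10}$ and $\mathbb P(\mathrm{Env}>t)\le2\bar S(t)$. So the rescaled third absolute moment is bounded, and

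$$\mathrm{Var}(\mathrm{Env})\sim a^2\varepsilon^2\sim\frac\lambda4\sqrt{\frac\pi2}\,\frac{L^3}{(\ln N)^{5/2}}.\tag{19}$$

### C. Stitching Together the Two Regimes

For $d=1$ the method of images gives

$$\mathcal P(s,x)=\sum_{i\in\mathbb Z}(-1)^i\varphi_s(x-2i),\qquad\partial_x\mathcal S(s,x)=-2\sum_{i\in\mathbb Z}(-1)^i\varphi_s(x-2i-1).$$

Expand both squares in Eq. 3 using $\varphi_s(x-m)\varphi_s(x+m)=e^{-m^2/s}\varphi_s(x)^2$. The integrand has period $2$ in $x$, and unfolding the integral gives

$$W(t)=\lambda\sum_{m,m'\in\mathbb Z}(-1)^{m+m'}\sum_{r\equiv m+m'+1}\varphi_{t/2}(r)\int_0^t\frac{e^{-m^2/s-m'^2/(t-s)}}{\pi\sqrt{s(t-s)}}\,ds.\tag{20}$$

Congruences are modulo $2$. The Laplace transform of $e^{-m^2/s}/\sqrt{\pi s}$ at $\alpha$ is $e^{-2|m|\sqrt\alpha}/\sqrt\alpha$. The time integral therefore equals $\mathrm{erfc}((|m|+|m'|)/\sqrt t)$, and

$$W(t)=\frac\lambda{\sqrt{\pi t}}\Big[\sum_{r\text{ odd}}e^{-r^2/t}+4\sum_{n\ge1}(-1)^n\,n\,\mathrm{erfc}\Big(\frac n{\sqrt t}\Big)\sum_{r\equiv n+1}e^{-r^2/t}\Big].\tag{21}$$

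As $t\to0$, with relative errors $O(e^{-3/t})$,

$$W(t)\simeq\frac{2\lambda}{\sqrt{\pi t}}\big[e^{-1/t}-2\,\mathrm{erfc}(t^{-1/2})\big],\qquad\mathcal F(t)\simeq2\,\mathrm{erfc}\big((2t)^{-1/2}\big).$$

The image series for $\mathcal F$ can be differentiated term by term. To the same accuracy,

$$V_N\simeq\lambda\sqrt\pi\;t_N^{5/2}\big[1-2e^{1/t_N}\mathrm{erfc}(t_N^{-1/2})\big].\tag{22}$$

Since $t_N\sim1/(2\ln N)$, this gives the first part of Eq. 7. Comparison with Eq. 19 then proves Eq. 4 for every sequence in case (b).

For $A_N$ and $B_N$, change variables to $s=\ln(N\mathcal F(t))$. Then

$$\binom N2\mathcal S^{N-2}W\,dt\simeq\tfrac12e^{2s-e^s}\,t'(s)\,\frac W{\mathcal F^2}\,ds,$$

where

$$t'=2t^2(1-t+\cdots),\qquad\frac W{\mathcal F^2}=\frac{\lambda\sqrt\pi}4\,t^{-3/2}\big(1-2\sqrt{t/\pi}+\cdots\big).$$

The range $|s|>t_N^{-1/2}$ has exponentially small weight. In the remaining range, up to $t_N^{3/2}$ times a polynomial in $|s|$,

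$$\frac{t(s)-t_N}{t'(0)}=s+2t_Ns^2,\qquad\frac{(t'W/\mathcal F^2)(s)}{(t'W/\mathcal F^2)(0)}=1+t_Ns.$$

Thus $A_N\sim\frac12(t'W/\mathcal F^2)(0)$, which is the second part of Eq. 7.

Let $G_1$ and $G_2$ have densities $e^{s-e^s}$ and $e^{2s-e^s}$. Their means are $-\gamma$ and $1-\gamma$. Their second moments are $\gamma^2+\pi^2/6$ and $\gamma^2+\pi^2/6-2\gamma$. To the order needed, $m_N$ is the mean of $t(G_1)$. Since $V_N=(t'^2W/\mathcal F^2)(0)$,

$$\frac{B_N}{V_N}=\mathbb E[G_2+\gamma]+2t_N\big(\mathbb EG_2^2-\mathbb EG_1^2\big)+t_N\mathbb E[G_2(G_2+\gamma)]+o(t_N).$$

The right side equals $1-(5\gamma-\pi^2/6)t_N+o(t_N)$, which completes Eq. 7.

### D. $\mathrm{Sam}$ and $\mathrm{Min}$ Behavior

Let $\Delta(t)=\mathbb P(\mathrm{Min}>t)-\bar S(t)^N$. Since $\mathbb ES=\bar S$, we have $\Delta=\mathbb EQ$, where

$$Q=S^N-\bar S^N-N\bar S^{N-1}(S-\bar S)=\binom N2S_*^{N-2}(F-\bar F)^2\tag{23}$$

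for some $S_*$ between $S$ and $\bar S$. The left sides of Eqs. 5 and 6 equal, respectively,

$$\sum_{t\ge0}\Delta(t)\qquad\text{and}\qquad\sum_{t\ge0}\big(2t+1-2\mathbb E[\widetilde{\mathrm{Min}}]\big)\Delta(t)-\Big(\sum_{t\ge0}\Delta(t)\Big)^2.\tag{24}$$

*Fixed $N$.* By Proposition 1, $L^d\Delta(t)\to\binom N2\mathcal S(t_*)^{N-2}W(t_*)$ when $t/L^2\to t_*$. Since $N\ge3$, we have $S_*^{N-2}\le S+\bar S$. Cauchy–Schwarz gives

$$\mathbb E\big[(S+\bar S)(F-\bar F)^2\big]\le CL^{-d}e^{-ct/L^2}.\tag{25}$$

Also $\mathbb E[\widetilde{\mathrm{Min}}]/L^2\to m_N$. Dominated convergence in Eq. 24 proves Eqs. 5 and 6.

*Growing $N$.* Again write $t=T+as$. For bounded $s$, Eqs. 18 and 23 and Proposition 2(ii) give

$$\Delta(t)/\varepsilon^2\to\tfrac12e^{2s-e^s}.$$

To sum this limit we bound $\Delta$ in four ranges.

1. For $t\le t_0$, we have $\Delta\le N\bar F(t_0)\le L^{-10}$.

2. For $t_0\le t\le T$, we have $\Delta\le Cy_t^2\varepsilon_t^2\le C\varepsilon^2(1+|s|)^{-3}$.

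3. For $T\le t\le2T$, we have $Q\le y_t^2e^{-y_t/3}\zeta_t^2$ on $\{F\ge\bar F/2\}$. On the complement, $Q\le S^N\le e^{-NF}$. Split the complement according to whether $F\ge y_t^{-1/2}\bar F$, and apply (iii) with $k=3$. Its contribution is at most $C\varepsilon^3(1+\ln y_t)^{-3}$. So again $\Delta\le C\varepsilon^2(1+|s|)^{-3}$.

4. For $t\ge2T$, note that $\bar F(2T)=N^{-1/2+o(1)}$. By (iii), the event $\{F(2T)<N^{-3/4}\}$ has probability $O(L^{-20})$. On it, $Q\le S^N+N\bar S^N\le S+C\bar S$. Off it, $S_*^{N-2}\le e^{-N^{1/4}/2}(S+\bar S)$. With Eq. 25,
$$\Delta(t)\le Ce^{-ct/L^2}\big(N^2e^{-N^{1/4}/2}/L+L^{-10}\big).$$

Ranges 1 and 4 contribute $o(a\varepsilon^2)$ and $o(a^2\varepsilon^2)$ to the two expressions in Eq. 24, respectively.

We also have $\bar S(t)^N\to e^{-e^s}$. For domination use $1-\bar S^N\le y_t$ before $T$, $\bar S^N\le e^{-y_t}$ on $[T,2T]$, and $\bar S^N\le e^{-N^{1/4}/2}\bar S$ afterwards. This gives $\mathbb E[\widetilde{\mathrm{Min}}]=T-\gamma a+o(a)$.

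By dominated convergence, the two expressions in Eq. 24 are asymptotic to $a\varepsilon^2/2$ and $a^2\varepsilon^2\,\mathbb E[G_2+\gamma]=a^2\varepsilon^2$. By Eq. 7 these are Eqs. 5 and 6.

Finally, $NF(T+as)\to e^s$ and $(\mathrm{Env}-T)/a\to0$ in probability. Since $F$ is monotone,

$$\mathbb P^\xi(\mathrm{Sam}>as)\to e^{-e^s}\quad\text{in probability}.$$

The limit is deterministic, so $\mathrm{Sam}/a$ is asymptotically independent of the environment. This completes the proof of the theorem. ∎

## VI. Comparison with Earlier Predictions and Numerical Results

We ran no simulations. The numbers below are direct evaluations of Eq. 22 with $\lambda=1$.

| $N$ | $t_N^{-1/2}$ | $V_N$ | Prefactor in Eq. 1 | Ratio |
|---|---|---|---|---|
| $10^2$ | $2.807$ | $6.30\times10^{-3}$ | $6.88\times10^{-3}$ | $0.92$ |
| $10^5$ | $4.565$ | $6.78\times10^{-4}$ | $6.97\times10^{-4}$ | $0.97$ |

Ref. [3] reports that, at large $L$, the ratio of measured to predicted variance is about $0.9$ for $N=10^2$ and approaches $1$ for larger $N$. The exact prefactor reproduces this, and shows that the deficit persists as $L\to\infty$.

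Ref. [4] gives an explicit coefficient when $\mathbb E[\xi(i)\xi(j)]=c\,\mu(i)\mu(j)$ for $i\ne j$. In that case Eq. 2 gives $\lambda=h(1-c)/c$. After restoring units, Eq. 19 is one half of their one-sided prediction. This is the ratio of two-sided to one-sided variance anticipated in [3].

Refs. [3,4] propose to measure $\mathrm{Var}(\mathrm{Env})$ by subtracting the variance of independent walkers from $\mathrm{Var}(\mathrm{Min})$. Eqs. 6 and 7 justify this as $N\to\infty$, even though the difference is much smaller than either variance. At large fixed $N$, exact subtraction underestimates $\mathrm{Var}(\mathrm{Env})$ by a fraction asymptotic to $0.62/\ln N$. Fitting the measured difference to $B_NL^3$ removes this bias from the estimate of $\lambda$.

## VII. Conclusion

We have proved the $L^3$ law for the environmental variance throughout its predicted range $L\gg(\ln N)^{3/2}$, with the exact dependence on the number of particles. For fixed $N$ it is the $d=1$ case of an $L^{4-d}$ law, which also holds in two and three dimensions. The environment enters all of these formulas only through $\lambda$.

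The environment also delays the first arrival on average. By Eq. 5 the delay grows linearly in $L$ in one dimension and tends to a positive constant in two. This gives a way to measure $\lambda$ from mean arrival times.

Our proofs do not cover the KPZ and Tracy-Widom regimes $L\lesssim(\ln N)^{3/2}$, growing $N$ in dimensions two and three, or one-sided barriers. In $d=2,3$ the symmetry of $\Omega$ also matters, because the integral in Eq. 3 diverges at $s=0$ when $\lambda\nabla\mathcal S(t,0)\ne0$. We expect different growth laws for asymmetric targets.
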